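\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{remaA}{Remark}

\title[$p$-adic orbit closures]{Mapping class groups and $p$-adic orbit closures in character varieties}
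\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character variety; mapping class group; strong approximation; $p$-adic logarithm; trace field; ergodic decomposition}

\begin{document}

\begin{abstract}
We study the action of the mapping class group of a surface of genus at least two on its bounded representations in a simply connected semisimple $p$-adic group. We prove that over $\Qp$, every Zariski dense orbit has open closure. For an absolutely almost simple group over a finite extension of $\Qp$, the closure of such an orbit is a manifold whose dimension is given by a trace field. For closed surfaces, we deduce that the ergodic components of the symplectic measure are compact open sets.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g\geq 2$, with boundary loops $c_1,\dots,c_n$, where $n\geq 0$. Let $\pi$ be its fundamental group and $\Gamma$ its pure mapping class group. By a \emph{curve} we always mean a nonseparating simple closed curve on $\Sigma$. Let $K$ be a finite extension of $\Qp$ and let $G$ be a simply connected semisimple group over $K$. We fix geometric conjugacy classes $C_1,\dots,C_n$ of $G$, defined over $K$, and write $X$ for the variety of conjugacy classes of representations $\rho:\pi\to G$ that have Zariski dense image and satisfy $\rho(c_i)\in C_i$. It is a smooth symplectic variety on which $\Gamma$ acts. A representation $\pi\to G(K)$ is \emph{bounded} if its image is relatively compact.

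This article is about the closures of the orbits of $\Gamma$ in $X(K)$. For compact real groups, the action of $\Gamma$ is ergodic on each component, by theorems of Goldman \cite{Go97} and of Pickrell and Xia \cite{PX1,PX2}. The $p$-adic problem is the local part of the problem of strong approximation for character varieties, whose study was begun for the Markoff surface by Bourgain, Gamburd and Sarnak \cite{BGS} (see also \cite{Ja}, and \S 5.4 of \cite{Li}). The model is the theory of linear groups: a Zariski dense compact subgroup of a simple $p$-adic group is essentially open in the group of points over its trace field (see \cite{We} and \cite{Pi}).

The closest earlier results are the following. Golsefidy and Tamam \cite{GT} treat representations in $\SL_2(\Zp)$, and prove that outside explicit exceptional sets, the closure of an infinite orbit contains an open set. Cantat and Jang \cite{CJ} prove that infinite orbits have open closure for a large class of groups acting on the $\Zp$-points of an affine surface. I know of no comparable result for groups of higher rank in a fixed genus. We treat all the groups $G$ and all the fields $K$ above. Our first result concerns $K=\Qp$.

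\begin{theoA}
Suppose that $K=\Qp$, and let $x\in X(\Qp)$ be the class of a bounded representation. The closure of $\Gamma x$ is open in $X(\Qp)$ if and only if $\Gamma x$ is Zariski dense in $X$.
\end{theoA}

In concrete terms, if the orbit of $\rho$ is Zariski dense, then a representation with the same boundary classes that is close enough to $\rho$ is equivalent to $\rho$ modulo every power of $p$ (corollary \ref{congr}). The analogue of theorem A for tori is false. If $\chi:\pi\to 1+2p\Zp$ is a nontrivial character of a closed surface group and $c\in\Zp\setminus\QQ$, then the orbit of $(\chi,\chi^c)$ is Zariski dense in $\Hom(\pi,\mathbf{G}_m^2)$, and it lies in an analytic subgroup of half the dimension.

Over a larger field, an orbit can be confined to the points over a subfield. If $x=[\rho]$ and $\gamma$ is a curve, let $P_\gamma(x)$ be the characteristic polynomial of $\Ad\rho(\gamma)$. Let $L_x\subset K$ be the extension of $\Qp$ generated by the coefficients of all the $P_\gamma(x)$.

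\begin{theoB}
Suppose that $G$ is absolutely almost simple, and let $x\in X(K)$ be the class of a bounded representation whose orbit is Zariski dense in $X$. The closure of $\Gamma x$ is then a compact $\Qp$-analytic submanifold of $X(K)$, of dimension $[L_x:\Qp]\cdot\dim X$. In particular, it is open if and only if $L_x=K$.
\end{theoB}

The last theorem has no hypothesis on orbits, and is the $p$-adic counterpart of the theorems of Goldman and of Pickrell and Xia. Let $X^b\subset X(K)$ be the open set of classes of bounded representations $\pi\to G(K)$, endowed with the measure defined by the symplectic volume form.

\begin{theoC}
Suppose that $\Sigma$ is closed, or more generally that the $C_i$ consist of elements of finite order. There is a closed $\Gamma$-stable subset of $X^b$ of measure zero, whose complement is a countable disjoint union of compact open $\Gamma$-stable sets. On each of these sets, every orbit is dense, and the normalized symplectic measure is the only invariant probability measure.
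\end{theoC}

\begin{remaA}
Theorems A and B reduce the $p$-adic problem to an algebraic one, but we do not classify the orbits that fail to be Zariski dense. Already for $\SL_2$, there are such orbits in $X$ (see \cite{GT2}). For genus one, see remark \ref{genusone}.
\end{remaA}

The powers of the Dehn twist along $\gamma$ interpolate to a $p$-adic flow, whose velocity is given by $\log\rho(\gamma)$. As in theorem B of \cite{CJ}, an orbit closure is open once the velocities of such flows span the tangent space. In a compact real group, a generic element generates a dense subgroup of a maximal torus, so that one Dehn twist provides all of Goldman's twist flows along $\gamma$ (this is the mechanism of \cite{GX}). In a $p$-adic group it provides only one flow, whatever the rank, and the direction of that flow is a transcendental function of $\rho$. We recover the missing directions by letting the curve vary. Along the family of curves $\beta\alpha^m$, the eigenvalues of $\rho$ have the whole Weyl group as their monodromy group, and Ax's theorem then shows that their logarithms are algebraically independent. The branch locus of the same eigenvalues is used to separate the embeddings of $K$. The use of a large Galois group to control multiplicative relations between eigenvalues is familiar from the work of Prasad and Rapinchuk \cite{PR}.

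The article is arranged as follows. In \S\ref{twists}, we recall what we need about $X$ and the twist deformations. In \S\ref{eigen}, we compute the monodromy of the eigenvalues along a coset of a maximal torus. In \S\ref{logs}, we show that the logarithms of the Dehn twists span the tangent space. Theorems A, B and C are proved in \S\ref{closures}, \S\ref{embed} and \S\ref{ergodic} respectively.

\section{Character varieties and twists}\label{twists}

Let $\Omega$ be an algebraic closure of $\Qp$. In \S\S\ref{twists}--\ref{logs}, the group $G$ is any simply connected semisimple group over $\Omega$. Let $\lieg$ be its Lie algebra, $\langle\cdot,\cdot\rangle$ the Killing form, and $\liez(a)\subset\lieg$ the fixed space of $\Ad a$. If $a$ is regular semisimple, then its centralizer is a maximal torus.

The group $\pi$ has standard systems of generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, $c_1,\dots,c_n$, with the relation $\prod[\alpha_i,\beta_i]\prod c_i=1$. A \emph{handle} is a pair $(\alpha,\beta)$ that occurs as $(\alpha_1,\beta_1)$ in such a system. Up to orientation, two curves that meet exactly once form a handle, and if $(\alpha,\beta)$ is a handle, then each $\beta\alpha^m$ is a curve. The group $\Gamma$ is generated by the Dehn twists along curves, and any two curves are joined by a chain of curves in which consecutive ones meet exactly once (chapter 4 of \cite{FM}).

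Let $R$ be the variety of all $\rho:\pi\to G$ such that $\rho(c_i)\in C_i$. The next proposition is known; we recall the proof by counting points, in the manner of Liebeck and Shalev.

\begin{prop}\label{irred}
The variety $R$ is irreducible, and if $(\alpha,\beta)$ is a handle, then the map $R\to G\times G$ given by $\rho\mapsto(\rho(\alpha),\rho(\beta))$ is surjective.
\end{prop}

\begin{proof}
Every element of $G$ is a commutator \cite{Ree}, and $g\geq2$, which gives the second assertion. For the first one, it is enough to show that the fibers of the product of commutators $\mu:G^{2g}\to G$ are irreducible of dimension $(2g-1)\dim G$. Indeed $\mu$ is then flat, so that $R\to\prod C_i$ is flat with irreducible fibers.

We can take $G$ almost simple and split over $\ZZ$, and by constructibility we only need to treat the fibers above points $z\in G(\FF_q)$. By Frobenius' formula, such a fiber has
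\[ |G(\FF_q)|^{2g-1}\sum_\chi \chi(z^{-1})\chi(1)^{1-2g} \]
points over $\FF_q$, where $\chi$ runs through the irreducible characters of $G(\FF_q)$. By theorem 1.1 of \cite{LS}, $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ as $q\to\infty$. Replacing $q$ by its powers, the Lang-Weil estimate shows that the fiber has dimension $(2g-1)\dim G$, with only one geometric component of that dimension. No component can have smaller dimension.
\end{proof}

The representations with Zariski dense image form an open subset $R^\circ$ of $R$ (proposition 8.2 of \cite{AB}), and $R^\circ\to X$ is a principal bundle under the adjoint group. The variety $X$ is smooth, and it is irreducible by proposition \ref{irred}. Its tangent space at $x=[\rho]$ consists of the classes $[u]\in H^1(\pi,\lieg)$ that are trivial on each $c_i$. Poincar\'e duality gives a $\Gamma$-invariant symplectic form $\omega$ on it (see \cite{GHJW}).

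Let $(\alpha,\beta)$ be a handle. If $t\in G$ commutes with $\rho(\alpha)$, let $\tau_\alpha(t)\rho\in R$ be obtained from $\rho$ by replacing $\rho(\beta)$ with $\rho(\beta)t$, the other generators being unchanged. For $t=\rho(\alpha)^{\pm1}$, this is the action of the Dehn twist along $\alpha$. Differentiating at $t=1$ gives a linear map $\tw_\alpha:\liez(\rho(\alpha))\to T_xX$, and Goldman's duality formula \cite{Go86} reads
\begin{equation}\label{goldman}
\omega(\tw_\alpha(h),[u])=\pm\langle h,u(\alpha)\rangle .
\end{equation}
Let $\mathcal{D}_x\subset T_xX$ be the sum of the images of the $\tw_\gamma$, for all curves $\gamma$. These subspaces are permuted by $\Gamma$.

Fix a countable algebraically closed field $k\subset\Omega$ over which $G$ and the $C_i$ are defined. An $\Omega$-point of an irreducible $k$-variety is \emph{generic} if it lies on no proper closed $k$-subvariety. If $[\rho]\in X$ is generic, then so are its translates under $\Gamma$. By proposition \ref{irred}, each $\rho(\gamma)$ is then regular semisimple, and its powers are Zariski dense in its centralizer.

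\begin{prop}\label{algspan}
If $x\in X$ is generic and $\Gamma x$ is Zariski dense, then $\mathcal{D}_x=T_xX$.
\end{prop}

\begin{proof}
Write $x=[\rho]$. To a sequence of curves $\gamma_1,\dots,\gamma_m$, we attach a smooth irreducible variety $Y_m$ and a morphism $e_m:Y_m\to R^\circ$. Let $Y_0$ be a point, which is sent to $\rho$. Let $Y_m$ be the set of pairs $(y,t)$ where $y\in Y_{m-1}$ is such that $a(y)=e_{m-1}(y)(\gamma_m)$ is regular semisimple, $t$ commutes with $a(y)$, and $e_m(y,t)=\tau_{\gamma_m}(t)e_{m-1}(y)$ belongs to $R^\circ$. This is an open subset of a smooth family of tori over an open subset of $Y_{m-1}$.

Call $(y,t)$ \emph{integral} if $y$ is integral and $t$ is a power of $a(y)$, the point $Y_0$ being integral. Integral points are sent into $\Gamma x$, hence to generic points of $X$. By induction, they are Zariski dense in $Y_m$.

The closure $Z_m$ of the image of $Y_m$ in $X$ is irreducible, and contains both $Z_{m-1}$ and its image under the Dehn twist along $\gamma_m$. Choose the sequence so that $\dim Z_m$ is maximal. Then $Z_m$ is stable under $\Gamma$ and contains $x$, so that $Z_m=X$. The differential of $Y_m\to X$ is therefore surjective at some integral point.

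It remains to see that at an integral point $(y,a(y)^j)$, the image of this differential is contained in $\mathcal{D}$. The tangent space of $Y_m$ there is spanned by those of the fiber above $y$ and of the section $y'\mapsto(y',a(y')^j)$. The first one is sent to the image of $\tw_{\gamma_m}$. Along the section, $e_m$ is the composite of $e_{m-1}$ and of an element of $\Gamma$, and we conclude by induction.
\end{proof}

\section{Eigenvalues along a coset of a torus}\label{eigen}

Let $T$ be a maximal torus of $G$, with Weyl group $W$, and let $q:G\to T/W$ be the adjoint quotient. We use the following results of \cite{St}: the fundamental characters identify $T/W$ with an affine space, and $q$ is smooth outside a closed subset of codimension $3$.

The \emph{wall} of a root $\theta$ is $\ker\theta\subset T$. Since $G$ is simply connected, the wall is exactly the fixed locus of the reflection $s_\theta$, and $W$ acts freely outside the walls. The only elements of $W$ that fix a component of $\ker\theta$ pointwise are $1$ and $s_\theta$. The discriminant $\delta=\prod_\theta(\theta-1)$, where the product is over all roots, vanishes to order $2$ along the walls. It is therefore squarefree as a function on $T/W$, and $\delta\circ q$ is squarefree on $G$.

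\begin{defi}\label{good}
A pair $(a,b)\in G\times G$ is \emph{good} if $a$ is regular semisimple and if, with $T$ the centralizer of $a$,
\begin{enumerate}
\item the map $T\to T/W$ given by $t\mapsto q(bt)$ is finite;
\item the function $t\mapsto\delta(q(bt))$ is squarefree on $T$;
\item its divisor $D_b$ has a finite stabilizer in $T$.
\end{enumerate}
\end{defi}

\begin{prop}\label{gengood}
If $[\rho]\in X$ is generic and $(\alpha,\beta)$ is a handle, then $(\rho(\alpha),\rho(\beta))$ is good.
\end{prop}

\begin{proof}
By proposition \ref{irred}, it is enough to fix $T$ over $k$ and to show that each condition holds for $b$ in a dense open $k$-subvariety of $G$.

The value at $bt$ of the character of highest weight $\varpi$ is a Laurent polynomial in $t$, supported on the weights of that representation. Assume that for every fundamental weight $\varpi$, the coefficients of the weights in $W\varpi$ are nonzero. This is an open condition, which holds for $b=1$. Let $t$ be a nonintegral point of $T$ over a field with a discrete valuation $v$ that is trivial on $\Omega$. Choose a system of positive roots for which the nonzero cocharacter $\nu=-v(t)$ is dominant, a simple root $\theta$ with $\theta(\nu)>0$, and let $\varpi$ be the corresponding fundamental weight. We have $\varpi(\nu)>0$, and all the other weights of its representation are $\leq\varpi-\theta$. The value of its character at $bt$ therefore has valuation $-\varpi(\nu)<0$. By the valuative criterion, the map in (1) is proper, hence finite.

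The map $G\times T\to G$ given by $(b,t)\mapsto bt$ is smooth, so that $\delta(q(bt))$ defines a reduced divisor of $G\times T$. In characteristic $0$, its general fiber above $G$ is reduced, which gives (2).

If (2) holds and $D_b$ is stable under a one-dimensional subtorus, then the exponents of the Laurent polynomial $\delta(q(bt))$ lie in an affine hyperplane. This does not happen for $b=1$, where the Newton polytope is the sum of the segments $[0,\theta]$. It therefore does not happen on a neighborhood of $1$, which gives (3).
\end{proof}

\begin{prop}\label{monod}
Let $(a,b)$ be good, and let $A\to T$ be a surjective homomorphism of tori. Let $t\in T(\Omega(A))$ be the corresponding point over the function field of $A$, and let $\lambda$ be a point of $T$, over an algebraic closure of $\Omega(A)$, such that $q(\lambda)=q(bt)$.
\begin{enumerate}
\item The point $\lambda$ lies on no proper closed $\Omega$-subvariety of $T$.
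\item The extension $\Omega(A)(\lambda)/\Omega(A)$ is Galois with group $W$.
\item Its branch divisor in $A$ is the inverse image of $D_b$.
\item Suppose that $A\to T$ is an isogeny, and let $B$ be the normalization of $A$ in $\Omega(A)(\lambda)$. Then $\lambda:B\to T$ is finite and surjective, and a prime divisor of $B$ that is sent into $\ker\theta$ has inertia group $\{1,s_\theta\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The identity component of the kernel of $A\to T$ is a direct factor of $A$, so we can assume that $A\to T$ is an isogeny. The map $B\to T/W$ is then finite, so that $\lambda$ defines a finite surjective morphism $B\to T$. This gives (1). Since $W$ acts freely outside the walls, $B\to A$ is Galois with group a subgroup $\Delta$ of $W$, and it is \'etale outside the inverse image of $D_b$.

Let $E$ be a prime divisor of $B$ that is sent into $\ker\theta$. The function $\delta(\lambda)=\delta(q(bt))$ vanishes to order at least $2$ along $E$, and to order $1$ along the image of $E$ in $A$. The inertia group of $E$ is therefore nontrivial. It fixes pointwise $\lambda(E)$, which is a component of $\ker\theta$, and hence it is $\{1,s_\theta\}$. This proves (4), and also (3) since every divisor above $D_b$ is sent into a wall. Finally, $\lambda$ is finite and surjective, so there is such an $E$ for every $\theta$, and $\Delta=W$.
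\end{proof}

\section{Logarithms of Dehn twists}\label{logs}

Say that a subgroup of $G(\Omega)$ is bounded if it is relatively compact in the group of points over some finite extension of $\Qp$. If $a$ generates a bounded subgroup, then $\log a=\log(a^N)/N\in\liez(a)$ is defined for $N$ sufficiently divisible. This logarithm is locally analytic and commutes with conjugation. If $a$ lies in a torus and $\chi$ is a character of that torus, then $d\chi(\log a)=\log_p\chi(a)$, and this vanishes only if $\chi(a)$ is a root of unity. We need the following theorem of Ax \cite{Ax}.

\begin{theo}\label{ax}
If $z_1,\dots,z_m\in s\Omega[\![s]\!]$ are linearly independent over $\QQ$, then the field $\Omega(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m+1$ over $\Omega$.
\end{theo}

\begin{prop}\label{separate}
Let $\rho$ be a bounded representation whose class is generic, let $(\alpha,\beta)$ be a handle, and let $u:\pi\to\lieg$ be a cocycle. If
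\[ \langle\log\rho(\beta\alpha^m),u(\beta\alpha^m)\rangle=0\quad\text{for all }m\in\ZZ, \]
then $u(\beta)$ is orthogonal to $\liez(\rho(\beta))$.
\end{prop}

\begin{proof}
Let $a=\rho(\alpha)$ and $b=\rho(\beta)$, let $T$ be the centralizer of $a$, with Lie algebra $\liet$, and let $y=\log a$. Adding a coboundary to $u$ changes neither the hypothesis nor the conclusion. Since $\lieg=\liet\oplus(1-\Ad a)\lieg$, we can assume that $h=u(\alpha)$ belongs to $\liet$, and then $u(\beta\alpha^m)=u(\beta)+m\cdot\Ad(b)h$. For some $N\geq1$, we have $a^m=\exp(my)$ for all $m\in N\ZZ$. The function
\[ F(s)=\langle\log(b\exp(sy)),\ u(\beta)+s\cdot\Ad(b)h\rangle \]
is analytic near $0$ and vanishes on $N\ZZ$, so that its Taylor series at $0$ is zero.

Let $\chi_1,\dots,\chi_r$ be a basis of the characters of $T$, and let $y_i=d\chi_i(y)$. The powers of $a$ are Zariski dense in $T$, so the $y_i$ are linearly independent over $\QQ$. The series $e^{y_is}$ are therefore algebraically independent, and evaluation at $t=\exp(sy)$ embeds $\Omega(T)$ in $\Omega(\!(s)\!)$. Let $\mathcal{F}$ be the algebraic closure of $\Omega(T)(s)$ in $\Omega(\!(s)\!)$. Its transcendence degree over $\Omega$ is at most $r+1$.

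The element $b$ is regular semisimple, the conjugation map $G/T\times T\to G$ is \'etale above such elements, and $G\to G/T$ has local sections. We can therefore write
\[ b\exp(sy)=f(s)\lambda(s)f(s)^{-1}, \]
where $f(s)\in G(\Omega[\![s]\!])$ and $\lambda(s)\in T(\Omega[\![s]\!])$ converge near $0$ and have coordinates in $\mathcal{F}$. Let $\ell_i(s)\in s\Omega[\![s]\!]$ be the formal logarithm of $\chi_i(\lambda(s)/\lambda(0))$.

We claim that $\ell_1,\dots,\ell_r,y_1s,\dots,y_rs$ are linearly independent over $\QQ$. A relation gives two characters $\chi$ and $\psi$ of $T$ such that $\chi(\lambda)/\psi(t)$ is constant. In particular $\chi(\lambda)\in\Omega(T)$. By items (1) and (2) of proposition \ref{monod}, which applies by proposition \ref{gengood}, the character $\chi$ is fixed by $W$. Since $G$ is semisimple, $\chi$ is trivial, and then so is $\psi$. This proves the claim.

By theorem \ref{ax}, the field $\mathcal{F}(\ell_1,\dots,\ell_r)$ has transcendence degree at least $2r+1$ over $\Omega$, so that the $\ell_i$ are algebraically independent over $\mathcal{F}$. Let $e_1,\dots,e_r$ be the basis of $\liet$ dual to the $d\chi_i$, and let
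\[ \eta(s)=\Ad(f(s))^{-1}(u(\beta)+s\cdot\Ad(b)h)\in\lieg\otimes\mathcal{F}. \]
The vanishing of $F$ reads
\[ \langle\log\lambda(0),\eta(s)\rangle+\sum_{i=1}^r\ell_i(s)\cdot\langle e_i,\eta(s)\rangle=0, \]
and hence $\langle e_i,\eta(s)\rangle=0$ for all $i$. At $s=0$, this says that $u(\beta)$ is orthogonal to $\Ad(f(0))\liet=\liez(b)$.
\end{proof}

\begin{theo}\label{logspan}
Let $\rho$ be a bounded representation whose class $x$ is generic and has a Zariski dense orbit. The vectors $\tw_\gamma(\log\rho(\gamma))$, where $\gamma$ runs through the curves, span $T_xX$ over $\Omega$.
\end{theo}

\begin{proof}
Suppose that $[u]\in T_xX$ is orthogonal to these vectors for $\omega$. By formula \eqref{goldman}, proposition \ref{separate} applies to every handle. By the same formula, $[u]$ is then orthogonal to $\mathcal{D}_x$, and it is zero by proposition \ref{algspan}.
\end{proof}

\section{Orbit closures}\label{closures}

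We return to a group $G$ over $K$. Let $\rho\in R^\circ(K)$ be bounded, with class $x$, and let $M$ be the closure of $\Gamma x$ in $X(K)$. Let $H$ be the closure of $\rho(\pi)$, which is a compact $p$-adic Lie group, and let $(H_m)$ be a decreasing fundamental system of open normal subgroups of $H$. Let $\widetilde\Gamma$ be the group of automorphisms of $\pi$ whose outer class comes from $\Gamma$, and let $\widetilde M$ be the closure of $\widetilde\Gamma\rho$ in $\Hom(\pi,H)$.

\begin{lemm}\label{homog}
The set $\widetilde M$ is contained in $R^\circ(K)$, and its image in $X(K)$ is $M$. The sets $\widetilde M$ and $M$ are homogeneous under a profinite group in which $\widetilde\Gamma$ has dense image. In particular $M$ is compact, every orbit in $M$ is dense in $M$, and $M$ carries exactly one $\Gamma$-invariant probability measure.
\end{lemm}

\begin{proof}
The group $\widetilde\Gamma$ permutes each of the finite sets $\Hom(\pi,H/H_m)$. Its closure $\widehat\Gamma$ in the product of their symmetric groups acts continuously on $\Hom(\pi,H)$, and $\widetilde M=\widehat\Gamma\rho$. Every element of $\widetilde M$ has dense image in $H$ and sends $c_i$ to an $H$-conjugate of $\rho(c_i)$, because this is true modulo each $H_m$. Hence $\widetilde M\subset R^\circ(K)$, and its image is $M$ by compactness. The equivalence relation defined by $\widetilde M\to M$ is closed and stable under $\widetilde\Gamma$, hence under $\widehat\Gamma$, so that $\widehat\Gamma$ acts on $M$.
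\end{proof}

If $y\in M$ is the class of $\rho'\in\widetilde M$, let $\mathcal{E}_y$ be the $\Qp$-subspace of $T_yX(K)$ spanned by the vectors $\tw_\gamma(\log\rho'(\gamma))$. The following lemma is an explicit case of the construction in the proof of theorem B of \cite{CJ}.

\begin{lemm}\label{flow}
There is a locally $\Qp$-analytic map $\Phi:\Zp^m\to R^\circ(K)$, with values in $\widetilde M$ and with $\Phi(0)=\rho'$, such that the image in $T_yX(K)$ of its differential at $0$ is $\mathcal{E}_y$.
\end{lemm}

\begin{proof}
Choose $N\geq1$ such that $a^N$ lies in a fixed uniform open subgroup of $H$ for all $a\in H$. The map $(s,\rho'')\mapsto\tau_\gamma(\rho''(\gamma)^{Ns})\rho''$ is then locally analytic, for $s\in\Zp$ and $\rho''$ with values in $H$. If $s\in\ZZ$, it is given by a power of a Dehn twist, so it preserves $\widetilde M$ for all $s\in\Zp$. We take for $\Phi$ the composite of these maps, applied to $\rho'$, for curves $\gamma_1,\dots,\gamma_m$ whose vectors span $\mathcal{E}_y$.
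\end{proof}

If $S$ is a nonempty set of $\Qp$-embeddings $\sigma:K\to\Omega$, let $X_S=\prod_{\sigma\in S}X^\sigma$, and let $y_S=(\sigma y)_{\sigma\in S}$ for $y\in X(K)$. The variety attached in \S\ref{twists} to the group $\prod_{\sigma\in S}G^\sigma$ is a dense open subset of $X_S$.

\begin{prop}\label{baire}
If $\Gamma x_S$ is Zariski dense in $X_S$, then there exists $y\in M$ such that $y_S$ is generic. For such a $y$, the natural map
\[ \mathcal{E}_y\otimes_{\Qp}\Omega\to\bigoplus_{\sigma\in S}T_{\sigma y}X^\sigma \]
is surjective.
\end{prop}

\begin{proof}
Let $V$ be a proper closed subvariety of $X_S$. If the closed set $\{y\in M,\ y_S\in V\}$ had an interior point in $M$, then finitely many of its translates would cover $M$ by lemma \ref{homog}. The orbit $\Gamma x_S$ would then lie in finitely many translates of $V$, which is impossible. There are countably many $V$ defined over $k$, so Baire's theorem gives the first assertion.

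The orbit of $y$ is dense in $M$, so that $\Gamma y_S$ is Zariski dense in $X_S$. The second assertion is now theorem \ref{logspan}, applied to the representation $(\sigma\rho')_{\sigma\in S}$.
\end{proof}

\begin{coro}\label{open}
If $S$ is the set of all embeddings of $K$ and $\Gamma x_S$ is Zariski dense in $X_S$, then $M$ is open in $X(K)$.
\end{coro}

\begin{proof}
For $y$ as in proposition \ref{baire}, we have $\mathcal{E}_y=T_yX(K)$ for reasons of dimension. By lemma \ref{flow} and the implicit function theorem, $M$ contains a neighborhood of $y$. The translates of this neighborhood cover $M$.
\end{proof}

\begin{proof}[Proof of theorem A]
One implication is corollary \ref{open} for $K=\Qp$. The other one holds because $X$ is smooth and irreducible, so that nonempty open subsets of $X(\Qp)$ are Zariski dense.
\end{proof}

\begin{coro}\label{congr}
Suppose that $K=\Qp$ and that $\Gamma x$ is Zariski dense. There exists $m_0$ with the following property: if $\rho'\in R(\Qp)$ has values in $H$ and $\rho'\equiv\rho\bmod H_{m_0}$, then for every $m$, there exists $\phi\in\widetilde\Gamma$ such that $\rho'\equiv\rho\circ\phi\bmod H_m$.
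\end{coro}

\begin{proof}
We have to show that $\widetilde M$ is open in $R(\Qp)$. It is stable under conjugation by $H$, because $\widetilde\Gamma$ contains the inner automorphisms. The group $H$ is open in $G(\Qp)$, since by Zariski density its Lie algebra is an ideal with a nonzero projection to each simple factor. For $y$ as in proposition \ref{baire}, the map $(h,s)\mapsto h\Phi(s)h^{-1}$ is therefore a submersion at $(1,0)$, with values in $\widetilde M$. We conclude by lemma \ref{homog}.
\end{proof}

\section{Independence of the embeddings}\label{embed}

In order to apply proposition \ref{baire}, we need to know when an orbit is Zariski dense in a product. Let $G_1,\dots,G_m$ be simply connected almost simple groups over $\Omega$, each with its own boundary classes, and let $X_1,\dots,X_m$ be the corresponding varieties.

\begin{theo}\label{goursat}
Let $x_i\in X_i$ be points with Zariski dense orbits. Suppose that for all $i\neq j$, there is a curve $\gamma$ such that $P_\gamma(x_i)\neq P_\gamma(x_j)$. The orbit of $(x_1,\dots,x_m)$ is then Zariski dense in $X_1\times\dots\times X_m$.
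\end{theo}

We first fix some notation for the proof. Let $Z$ be an irreducible component of the Zariski closure of the orbit. The group $\Gamma$ permutes these components transitively, so that $Z$ dominates each $X_i$ and is stable under a subgroup of finite index. Enlarge $k$ so that $Z$ is defined over $k$, and let $\rho=(\rho_1,\dots,\rho_m)$ represent a generic point of $Z$. Each $[\rho_i]$ is then generic in $X_i$.

If $\gamma$ is a curve, let $T_{\gamma,i}$ be the centralizer of $\rho_i(\gamma)$, let $T_\gamma=\prod_iT_{\gamma,i}$, and let $A_\gamma\subset T_\gamma$ be the identity component of the Zariski closure of the group generated by $\rho(\gamma)$. The torus $A_\gamma$ surjects onto each $T_{\gamma,i}$. Since a power of the Dehn twist along $\gamma$ preserves $Z$, we have
\begin{equation}\label{stable}
[\tau_\gamma(t)\rho]\in Z\quad\text{for all }t\in A_\gamma .
\end{equation}
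Say that $i$ and $j$ are \emph{tied along $\gamma$} if the image of $A_\gamma$ in $T_{\gamma,i}\times T_{\gamma,j}$ is finite over both factors.

\begin{lemm}\label{tied}
Let $(\alpha,\beta)$ be a handle. If $A_\beta\neq T_\beta$, then two distinct indices are tied along $\alpha$.
\end{lemm}

\begin{proof}
Write $A=A_\alpha$, $T_i=T_{\alpha,i}$, $T=T_\alpha$ and $b=\rho(\beta)$. Let $W_i$ be the Weyl group of $T_i$ and let $V_i$ be its group of characters, tensored with $\QQ$. By assumption, there is a nontrivial character $\chi$ of $T$ such that $q(\rho(\beta))\in q(\ker\chi)$. This is a closed condition on $[\rho]$, defined over $k$, so it holds on all of $Z$. By \eqref{stable}, it holds with $bt$ in place of $\rho(\beta)$, where $t\in T(\Omega(A))$ is the tautological point. We can therefore choose $\lambda=(\lambda_1,\dots,\lambda_m)$ with $q(\lambda)=q(bt)$ and $\chi(\lambda)=1$.

Let $\Delta\subset\prod_iW_i$ be the Galois group of $\Omega(A)(\lambda)/\Omega(A)$. By proposition \ref{monod}, it surjects onto each $W_i$, so that the $V_i$ are simple $\Delta$-modules. The characters whose value at $\lambda$ is constant span a $\Delta$-submodule $Q$ of $\bigoplus_iV_i$. It is nonzero, and $Q\cap V_i=0$ by item (1) of proposition \ref{monod}. A simple submodule of $Q$ thus has nonzero projections to two distinct factors $V_i$ and $V_j$, and these are isomorphic.

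Since $W_i$ acts faithfully on $V_i$, this implies that $\Omega(A)(\lambda_i)=\Omega(A)(\lambda_j)$. Consider the stabilizer in $A$ of the branch divisor of this extension. By item (3) of proposition \ref{monod} and item (3) of definition \ref{good}, its identity component is that of the kernel of $A\to T_i$, and also that of the kernel of $A\to T_j$. Hence $i$ and $j$ are tied along $\alpha$.
\end{proof}

\begin{lemm}\label{charpol}
Suppose that $m=2$, and let $(\alpha,\beta)$ be a handle. If the two indices are tied along $\alpha$ and along $\beta$, then $P_\beta([\rho_1])=P_\beta([\rho_2])$.
\end{lemm}

\begin{proof}
We keep the notation of the previous proof. There is now a closed subgroup $T'\subset T_1\times T_2$, finite and surjective over both factors, such that $q(\rho(\beta))\in q(T')$. As before, we can choose $\lambda$ in $T'$, and hence in a connected component $C$ of $T'$. The space $Q$ is spanned by the characters that are constant on $C$. It defines an isomorphism of $\Delta$-modules $\varphi:V_1\to V_2$, such that $\chi$ and $\varphi(\chi)$ agree on the identity component of $T'$.

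In particular, $\Omega(A)(\lambda_1)=\Omega(A)(\lambda_2)$. Let $B$ be the normalization of $A$ in this field. Both maps $A\to T_i$ are isogenies, so item (4) of proposition \ref{monod} applies to both factors, and $\lambda:B\to C$ is finite and surjective.

Let $\theta$ be a root of $G_1$. The element of $\Delta$ that acts as $s_\theta$ on $V_1$ acts as a reflection on $V_2$. It is therefore $(s_\theta,s_{\theta'})$, for a root $\theta'$ of $G_2$ that is proportional to $\varphi(\theta)$. This defines a bijection between the pairs $\pm\theta$ and the pairs $\pm\theta'$. Take a component of $\{\theta=1\}$ in $C$, and a prime divisor $E$ of $B$ above it. The element $(s_\theta,s_{\theta'})$ lies in the inertia group of $E$, so that $s_{\theta'}$ fixes $\lambda_2(E)$ pointwise, and $\theta'=1$ on our component. By symmetry, $\{\theta=1\}$ and $\{\theta'=1\}$ are the same subset of $C$.

Identify $C$ with a torus by choosing an origin. After replacing $\theta'$ by its inverse if needed, we have $\theta=c\mu^e$ and $\theta'=c'\mu^{e'}$ on $C$, where $\mu$ is a nontrivial character, $c$ and $c'$ are constants, and $e,e'\geq1$. The equations $cz^e=1$ and $c'z^{e'}=1$ have the same solutions in $\Omega^\times$, so that $e=e'$ and $c=c'$. Hence $\theta(\lambda_1)=\theta'(\lambda_2)$.

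The two groups have the same rank, so $\Ad(b_1t_1)$ and $\Ad(b_2t_2)$ have the same characteristic polynomial for all $(t_1,t_2)\in A$. The lemma follows by taking $t=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{goursat}]
Suppose that $A_\gamma\neq T_\gamma$ for some curve $\gamma$. By lemma \ref{tied}, two indices $i\neq j$ are tied along some curve. We apply the same lemma to the pair $(x_i,x_j)$, with $Z$ replaced by the closure of its projection. It shows that if $i$ and $j$ are tied along a curve, then they are tied along every curve that meets it once. They are therefore tied along all curves. By lemma \ref{charpol}, we have $P_\gamma([\rho_i])=P_\gamma([\rho_j])$ for all $\gamma$. This system of equations is defined over $k$ and stable under $\Gamma$. It therefore holds on the whole orbit closure, and in particular at $(x_i,x_j)$, contrary to our assumption.

Hence $A_\gamma=T_\gamma$ for all $\gamma$. Taking $t=(1,\dots,\rho_i(\gamma),\dots,1)$ in \eqref{stable}, we find that $Z$ is stable under the Dehn twists acting on the $i$-th factor alone. It is thus stable under $\Gamma^m$. It contains a point whose coordinates all have Zariski dense orbits, so that $Z=X_1\times\dots\times X_m$.
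\end{proof}

\begin{proof}[Proof of theorem B]
Write $L=L_x$ and $d=\dim X$. Choose a set $S$ of embeddings of $K$ that contains exactly one extension of each embedding of $L$. By the definition of $L$, the points $\sigma x$ for $\sigma\in S$ satisfy the hypothesis of theorem \ref{goursat}, so that $\Gamma x_S$ is Zariski dense in $X_S$. Let $y=[\rho']\in M$ be given by proposition \ref{baire}.

The map that sends an element of a maximal torus to the characteristic polynomial of its adjoint action has finite fibers, so it is an immersion at generic points. If $[u]\in T_yX$ is killed by the differentials of the coefficients of $P_\gamma$, then $u(\gamma)$ is therefore tangent to the conjugacy class of $\rho'(\gamma)$, that is, orthogonal to $\liez(\rho'(\gamma))$. If this holds for all $\gamma$, then $[u]=0$ by formula \eqref{goldman} and proposition \ref{algspan}. We can thus choose $d$ of these coefficients that give a $K$-analytic chart $f:U\to K^d$ on a neighborhood $U$ of $y$.

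The map $f$ takes values in $L^d$ on $\Gamma x\cap U$, and hence on $M\cap U$. By lemma \ref{flow}, we have $df(\mathcal{E}_y)\subset L^d$. By proposition \ref{baire}, the dimension of $\mathcal{E}_y$ is at least $[L:\Qp]\cdot d$, so that $df(\mathcal{E}_y)=L^d$. Lemma \ref{flow} now shows that $f(M\cap U)$ contains a neighborhood of $f(y)$ in $L^d$. Near $y$, the set $M$ therefore coincides with the submanifold $f^{-1}(L^d)$. The theorem follows, since the translates of any neighborhood of $y$ cover $M$.
\end{proof}

\begin{rema}\label{genusone}
Apart from the two topological facts recalled in \S\ref{twists}, we have used the assumption $g\geq2$ only to know that $X$ is irreducible, and that at a generic point, curves have generic conjugacy classes and handles give good pairs. All this remains true for $\SL_2$ and the one-holed torus, where $X$ is an open subset of a Markoff surface. Indeed, if $a$ is regular and diagonal, then $(a,b)$ is good as soon as $b_{11}b_{22}\neq0,1$. Theorem B therefore holds in that case too, over any $K$.
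\end{rema}

\section{The ergodic decomposition}\label{ergodic}

We now assume that the classes $C_i$ consist of elements of finite order. We use the following theorem of Pickrell and Xia (\cite{PX1} for $n=0$ and \cite{PX2} for $n\geq1$): if $U$ is a compact connected Lie group and $g\geq2$, then for any choice of boundary conjugacy classes, $\Gamma$ acts ergodically on each connected component of the space of conjugacy classes of representations $\pi\to U$.

\begin{prop}\label{gendense}
Let $G$ be a simply connected semisimple group over $\Omega$. Every generic point of $X$ has a Zariski dense orbit.
\end{prop}

\begin{proof}
We first check that $k(X)^\Gamma=k$. Embed $k$ in $\CC$ and let $U$ be a maximal compact subgroup of $G(\CC)$. Each $C_i$ meets $U$ in a conjugacy class. The group $U$ has a dense subgroup with two generators, and all its elements are commutators, so some point of $R^\circ(\CC)$ has values in $U$. Near its class, the representations with values in $U$ form a totally real analytic submanifold of $X(\CC)$ of maximal dimension. By ergodicity, an invariant rational function is constant almost everywhere on this submanifold, and it is therefore constant.

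The rest of the argument is standard. Let $x$ be generic, and let $Z$ be the Zariski closure of $\Gamma x$. It is defined over $k(x)\simeq k(X)$. The automorphisms of this field that come from $\Gamma$ permute the points of $\Gamma x$, so they preserve $Z$ and fix its smallest field of definition over $k$. That field is thus $k$. Since $Z$ contains a generic point, we have $Z=X$.
\end{proof}

\begin{proof}[Proof of theorem C]
The set $X^b$ is open because $R^\circ(K)\to X(K)$ is a submersion, and every compact subgroup of $G(K)$ lies in a compact open one. By lemma \ref{homog}, the orbit closures form a partition of $X^b$ into compact sets. Let $\mathcal{N}$ be the complement of the union of those that are open. It is closed and stable under $\Gamma$.

Let $S$ be the set of all embeddings of $K$. If $x\in X^b$ and $x_S$ is generic, then $x\notin\mathcal{N}$, by proposition \ref{gendense} for the group $\prod_\sigma G^\sigma$ and corollary \ref{open}. The variety $X_S$ is the base change to $\Omega$ of the restriction of scalars of $X$ to $\Qp$, which is smooth and geometrically irreducible. If $V$ is a proper closed subvariety of $X_S$, then the set of $x\in X(K)$ with $x_S\in V$ is therefore locally contained in the zero set of a nonzero $\Qp$-analytic power series, and has measure zero. Hence $\mathcal{N}$ has measure zero.

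The open orbit closures are disjoint, so there are countably many of them. On each of them, the symplectic measure is invariant, finite and nonzero. The remaining assertions follow from lemma \ref{homog}.
\end{proof}

\end{document}
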